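\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{stat}{\name}
\newcommand{\name}{}
\newenvironment{all}[1]{\renewcommand{\name}{#1}\begin{stat}}{\end{stat}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\NSub}{NSub}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\El}{E}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\last}{last}
\newcommand{\Pow}{\mathfrak{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\es}{\varnothing}
\newcommand{\eps}{\varepsilon}
\newcommand{\two}{\mathbf{2}}
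\newcommand{\nm}[1]{\|#1\|}
\newcommand{\jz}{$\langle\vee,0\rangle$}

\begin{document}

\title[Normal subgroups, submodules, and $\ell$-ideals]
{Distributive lattices of normal subgroups, submodules, and $\ell$-ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\r{u}\v{z}i\v{c}ka, T\r{u}ma, and Wehrung represented every distributive algebraic lattice with at most $\aleph_1$ compact elements by the normal subgroups of a group and by the submodules of a module, and showed that both representations can fail at $\aleph_2$. We replace their cardinality bound by Schmidt's Condition, which is weaker and places no restriction on size. We then show that groups and modules differ at the first possible cardinal. Among distributive algebraic lattices with $\aleph_2$ compact elements, there is a submodule lattice that is not a normal subgroup lattice, and there is a normal subgroup lattice that is not a submodule lattice. Finally, we construct a distributive algebraic lattice with $\aleph_1$ compact elements that is not the $\ell$-ideal lattice of any lattice-ordered group. This answers a question of the same authors. The cardinalities of all these counterexamples are optimal.
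\end{abstract}

\maketitle

\section*{Introduction}

E.\,T. Schmidt \cite{Schm69} asked which lattices arise from the normal subgroups of a group and, more generally, from an algebra with permutable congruences. For distributive lattices, the basic result is the following. We write $\NSub G$ for the normal subgroup lattice of a group $G$ and $\Sub M$ for the submodule lattice of a module $M$.

\begin{all}{Theorem (R\r{u}\v{z}i\v{c}ka, T\r{u}ma, and Wehrung \cite{RTW})}
A distributive algebraic lattice with at most $\aleph_1$ compact elements has the form $\NSub G$ and the form $\Sub M$. Some distributive algebraic lattice with $\aleph_2$ compact elements has neither form, and is not even the congruence lattice of an algebra with almost permutable congruences.
\end{all}

The statement for modules rests on Wehrung's representation of such lattices by ideals of regular rings \cite{WReg}. In larger cardinalities, R\r{u}\v{z}i\v{c}ka \cite{Ruzi04} represented the ideal lattice of any distributive lattice with zero by the ideals of a locally matricial algebra. On the negative side, Wehrung \cite{CLP} found a distributive algebraic lattice that is not the congruence lattice of a lattice, and R\r{u}\v{z}i\v{c}ka \cite{Ruzi08} lowered its size to $\aleph_2$.

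We sharpen both halves of the theorem above for groups and modules. The positive half holds under the condition that Schmidt \cite{Schm68} introduced for representations by lattices. It is recalled in the next section. It holds for all distributive \jz-semilattices of size at most $\aleph_1$, and for all distributive lattices with zero.

\begin{all}{Theorem A}
Let $S$ be a \jz-semilattice satisfying Schmidt's Condition. Then the ideal lattice of $S$ is isomorphic to $\NSub G$ for some group $G$ and to $\Sub M$ for some module $M$. It is also the ideal lattice of an algebra with local units over any prescribed field.
\end{all}

Along the way we prove that the ideal lattice of \emph{every} algebra with local units over a field is a normal subgroup lattice (Theorem~\ref{T:RingGrp}). Unlike the groups of \cite{RTW}, ours are in general not locally finite.

The counterexample of \cite{RTW} excludes groups and modules for a common reason, namely permutability. A difference between the two classes is noted in \cite[Example~7.5]{RTW}, but it concerns the lifting of one map over a fixed ring. To our knowledge, no distributive lattice was known to separate them. We show that the counterexample for either class can be found inside the other.

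\begin{all}{Theorem B}
There are distributive algebraic lattices $D_1$ and $D_2$, each with $\aleph_2$ compact elements, with the following properties.
\begin{enumerate}
\item $D_1$ is a submodule lattice, but is not isomorphic to $\NSub G$ for any group~$G$.
\item $D_2$ is a normal subgroup lattice, but is not isomorphic to $\Sub M$ for any module $M$. In fact, it is not the congruence lattice of any algebra with an Abelian group reduct.
\end{enumerate}
\end{all}

Thus no single condition describes both classes, and Schmidt's Condition is necessary for neither. Moreover, some distributive congruence lattice in a congruence-permutable variety belongs to neither class (Corollary~\ref{C:Neither}). We do not obtain an intrinsic description of either class.

The third variety treated in \cite{RTW} is that of lattice-ordered groups, or $\ell$-groups. There the positive result covers only countably many compact elements \cite[Theorem~6.3]{RTW}, while the negative one starts at $\aleph_2$. The intermediate case is \cite[Problem~1]{RTW}, and it is recorded again as open in \cite{Spec}. We settle it.

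\begin{all}{Theorem C}
There is a distributive algebraic lattice with $\aleph_1$ compact elements that is not isomorphic to the $\ell$-ideal lattice of any $\ell$-group.
\end{all}

By the positive results of \cite{RTW}, the cardinalities in Theorems B and C cannot be lowered.

The proofs are organized as follows.
\begin{itemize}
\item[(1)] Schmidt's Condition provides join-endomorphisms of a generalized Boolean lattice. In Section~\ref{S:Trees} we replace them by continuous self-maps of a space of trees. An algebraic version of Pimsner's Toeplitz construction \cite{Pims} then produces a ring. To pass to a group, we apply Bass's description of the normal subgroups of the stable linear group, after removing the relative $K_1$-groups by an Eilenberg swindle.
\item[(2)] Each counterexample comes from a finite diagram of Boolean semilattices. Section~\ref{S:Fam} turns such a diagram into a single semilattice. That construction is a concrete case of the \emph{condensates} of Gillibert and Wehrung \cite{GiWe}, and the use of free sets goes back to \cite{NonMeas,PTW}. The three diagrams are in Sections \ref{S:ModNotGrp}--\ref{S:lGrp}.
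\end{itemize}

\section*{Basic concepts}

We denote by $\Id S$ the ideal lattice of a \jz-semilattice $S$, and by $\Id R$ the lattice of two-sided ideals of a ring $R$. The congruence lattice of an algebra $A$ is $\Con A$, and its semilattice of compact elements is $\Conc A$. A ring \emph{has local units} if each of its finite subsets lies in $eRe$ for some idempotent $e$. The set of finite words over a set $\Lambda$, including the empty word $\es$, is $\Lambda^*$.

A congruence $\theta$ of a join-semilattice is \emph{monomial} if each of its classes has a largest element. It is \emph{weakly distributive} if $a\mathrel{\theta}b\vee c$ implies $a=b'\vee c'$ for some $b'$, $c'$ with $b'/\theta\leq b/\theta$ and $c'/\theta\leq c/\theta$. A \jz-semilattice satisfies \emph{Schmidt's Condition} if it is isomorphic to $B/\theta$, where $B$ is a generalized Boolean lattice and $\theta$ is a join of monomial, weakly distributive congruences of $\langle B,\vee\rangle$; see \cite{Schm68,Surv}. Every distributive lattice with zero satisfies it \cite{Schm81}, and so does every distributive \jz-semilattice of cardinality at most $\aleph_1$ \cite{Huhn}.

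We need the following result on set mappings. The case $r=1$ is classical, and the case $r=2$ is due to Hajnal and M\'at\'e \cite{HaMa}; see also \cite{EHMR}.

\begin{all}{The Free Set Theorem}
Let $r\in\{1,2\}$, let $n<\omega$, and let $|\Omega|\geq\aleph_r$. Let $\Phi$ assign a finite subset of $\Omega$ to each $r$-element subset of $\Omega$. Then there is an $n$-element set $U\subseteq\Omega$ such that $\Phi(X)\cap U\subseteq X$ for every $r$-element subset $X$ of $U$.
\end{all}

\section{Replacing join-endomorphisms by continuous maps}\label{S:Trees}

\begin{definition}
An \emph{operator system} is a pair $\langle B,\cF\rangle$, where $B$ is a generalized Boolean lattice and $\cF$ is a set of \jz-endomorphisms of $B$. An ideal $I$ of $B$ is \emph{closed} if $f[I]\subseteq I$ for all $f\in\cF$. The lattice of closed ideals is denoted by $\Id(B,\cF)$.
\end{definition}

\begin{lemma}\label{L:Schmidt}
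If $S$ satisfies Schmidt's Condition, then $\Id S\cong\Id(B,\cF)$ for some operator system $\langle B,\cF\rangle$.
\end{lemma}

\begin{proof}
Write $S\cong B/\theta$ with $\theta=\bigvee_i\theta_i$ as in the definition. Let $\kappa_i(b)$ be the largest element of the $\theta_i$-class of $b$. The map $\kappa_i$ is isotone, and weak distributivity gives $\kappa_i(b\vee c)\leq\kappa_i(b)\vee\kappa_i(c)$. So $\kappa_i$ preserves binary joins.

The ideals of $B/\theta$ correspond to the ideals of $B$ that are unions of $\theta$-classes, that is, to the ideals closed under all $\kappa_i$. The least of these is the $\theta$-class $Z$ of $0$. The $\kappa_i$ induce \jz-endomorphisms of the generalized Boolean lattice $B/Z$, and these form the required system.
\end{proof}

Fix an operator system $\langle B,\cF\rangle$. Let $X$ be the closed subspace of $\{0,1\}^B$ consisting of all $0$-preserving lattice homomorphisms, the zero map included. At a nonzero point of $X$, the sets $\{x\mid x(c)=1\}$ containing that point form a neighborhood base. Put $\Lambda=\cF\times B$.

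\begin{definition}
A \emph{tree} is a family $y=\langle y_w\mid w\in\Lambda^*\rangle$ of elements of $X$ such that the following hold for all $w\in\Lambda^*$ and all $\lambda=\langle f,b\rangle\in\Lambda$.
\begin{itemize}
\item[(T1)] $y_{w\lambda}(c)\leq y_w(f(c))$ for all $c\in B$.
\item[(T2)] If $y_w(f(b))=1$, then $y_{w\lambda}(b)=1$. Otherwise, $y_{w\lambda}=0$.
\end{itemize}
We call $y_\es$ the \emph{root} of $y$, and $\sigma_\lambda(y)=\langle y_{\lambda w}\mid w\in\Lambda^*\rangle$ its \emph{subtree at} $\lambda$.
\end{definition}

The trees form a closed subspace $Y$ of $X^{\Lambda^*}$, so $Y$ is compact and zero-dimensional. The only tree with root $0$ is the constant tree $o$ with value $0$.

Every $x\in X$ is the root of a tree. Indeed, if $x(f(b))=1$, then the ideal $\{c\mid x(f(c))=0\}$ omits $b$, hence lies in a prime ideal omitting $b$. Thus the values $y_w$ can be chosen by induction on the length of $w$.

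Let $B^\sharp$ be the generalized Boolean lattice of all clopen subsets of $Y$ that omit $o$. The rule $[c]=\{y\in Y\mid y_\es(c)=1\}$ defines a $0$-lattice embedding of $B$ into $B^\sharp$. By compactness, every member of $B^\sharp$ is contained in some $[c]$.

\begin{lemma}\label{L:Graft}
Let $N$ be a neighborhood of a tree $y$. There are a continuous, root-preserving map $\gamma\colon Y\to Y$ and a neighborhood $U$ of $y_\es$ in $X$ such that $\gamma(z)\in N$ whenever $z_\es\in U$.
\end{lemma}

\begin{proof}
We may assume that $N$ is a basic open set constraining only the coordinates indexed by words of length at most $n$. We argue by induction on $n$. For $n=0$ the identity map will do. For $n>0$, write
\[
N=\{z\mid z_\es\in U'\text{ and }\sigma_{\lambda_j}(z)\in N_j\text{ for all }j<m\},
\]
where the $\lambda_j=\langle f_j,b_j\rangle$ are distinct. The induction hypothesis, applied to the neighborhood $N_j$ of $\sigma_{\lambda_j}(y)$, yields $\gamma_j$ and $U_j$.

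Put $J=\{j<m\mid y_\es(f_j(b_j))=1\}$. For $j\in J$ we have $y_{\lambda_j}(b_j)=1$. Hence there is $c_j\leq b_j$ such that $y_{\lambda_j}(c_j)=1$ and $\{x\mid x(c_j)=1\}\subseteq U_j$. By (T1), $y_\es(f_j(c_j))=1$. Choose a clopen neighborhood $U\subseteq U'$ of $y_\es$ all of whose elements $x$ satisfy
\[
x(f_j(c_j))=1\quad(j\in J),\qquad x(f_j(b_j))=0\quad(j\notin J).
\]
If $z_\es\notin U$, put $\gamma(z)=z$. If $z_\es\in U$, obtain $\gamma(z)$ from $z$ by replacing, for each $j\in J$, the subtree at $\lambda_j$ by $\gamma_j(\sigma_{\langle f_j,c_j\rangle}(z))$.

The root of this new subtree is $z_{\langle f_j,c_j\rangle}$. It satisfies (T1) for $f_j$, and it takes the value $1$ at $c_j$, hence at $b_j$. So $\gamma(z)$ is a tree, and its subtree at $\lambda_j$ lies in $N_j$. For $j\notin J$, the subtrees of $\gamma(z)$ and of $y$ at $\lambda_j$ both equal $o$. Therefore $\gamma(z)\in N$. As $U$ is clopen, $\gamma$ is continuous.
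\end{proof}

Call a continuous map $\gamma\colon Y\to Y$ \emph{admissible} if, for each $c\in B$, we have $\gamma^{-1}[c]\subseteq[c']$ for some $c'$ in the closed ideal generated by $c$. An admissible map fixes $o$, so taking preimages under it defines an endomorphism of $B^\sharp$. Let $\cF^\sharp$ be the set of these endomorphisms. Continuous root-preserving maps are admissible, and so are the $\sigma_\lambda$, by (T1).

\begin{proposition}\label{P:Sharp}
The lattices $\Id(B,\cF)$ and $\Id(B^\sharp,\cF^\sharp)$ are isomorphic.
\end{proposition}

\begin{proof}
For a closed ideal $I$ of $B$, let $I^\sharp$ be the ideal of $B^\sharp$ generated by $\{[c]\mid c\in I\}$. It is closed, by the definition of admissibility. The map $I\mapsto I^\sharp$ is an order-embedding.

Let $J$ be a closed ideal of $B^\sharp$, and put $I=\{c\mid[c]\in J\}$. By (T2), the preimage of $[c]$ under $\sigma_{\langle f,c\rangle}$ is $[f(c)]$. So $I$ is closed, and clearly $I^\sharp\subseteq J$.

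Let $C\in J$ and $y\in C$. Then $y_\es\neq0$. Lemma~\ref{L:Graft} gives an admissible $\gamma$ and $c\in B$ with $y\in[c]\subseteq\gamma^{-1}C$. Hence $c\in I$. By compactness, finitely many such sets $[c]$ cover $C$, so $C\in I^\sharp$.
\end{proof}

\section{Representing operator systems by ideals and by submodules}\label{S:Rings}

\begin{theorem}\label{T:OpRing}
For every operator system $\langle B,\cF\rangle$ and every field $k$, there is a $k$-algebra $R$ with local units such that $\Id R\cong\Id(B,\cF)$.
\end{theorem}

\begin{proof}
We keep the notation of Section~\ref{S:Trees}. Let $A$ be the $k$-algebra of locally constant maps $Y\to k$ that vanish at $o$. Taking supports identifies the ideals of $A$ with those of $B^\sharp$. Let $E$ be the set of pairs $e=\langle\gamma,n\rangle$, with $\gamma$ admissible and $n<\omega$, and put $\varphi_e(a)=a\circ\gamma$ for $a\in A$. By Proposition~\ref{P:Sharp}, the lattice $\Id(B,\cF)$ is isomorphic to the lattice of \emph{invariant} ideals of $A$, that is, those closed under all $\varphi_e$. Observe that $\varphi_e$ is the identity for infinitely many $e$.

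For $w=e_1\cdots e_n\in E^*$, put $\varphi_w=\varphi_{e_n}\circ\cdots\circ\varphi_{e_1}$. Consider the direct sum of copies of $A$ indexed by $E^*$, and write $\langle w,b\rangle$ for the element $b$ of the copy indexed by $w$. For $a\in A$ and $e\in E$, define linear operators on this sum by
\[
a\langle w,b\rangle=\langle w,\varphi_w(a)b\rangle,\qquad
s_e\langle w,b\rangle=\langle ew,b\rangle,\qquad
t_e\langle ew,b\rangle=\langle w,b\rangle,
\]
with $t_e\langle w,b\rangle=0$ if $w$ does not begin with $e$. The action of $A$ is faithful, and
\begin{equation}\label{Eq:Toep}
t_es_{e'}=\delta_{e,e'},\qquad as_e=s_e\varphi_e(a),\qquad t_ea=\varphi_e(a)t_e.
\end{equation}
Put $s_w=s_{e_1}\cdots s_{e_n}$ and $t_w=t_{e_n}\cdots t_{e_1}$. For an invariant ideal $I$ of $A$, let $R(I)$ be the linear span of the operators $s_uat_v$, for $u,v\in E^*$ and $a\in I$. Put $R=R(A)$. By \eqref{Eq:Toep}, $R$ is an algebra, it is stable under multiplication on either side by the $s_e$ and $t_e$, and $R(I)$ is an ideal of $R$. The elements of $R(I)$ take their values in the sum of the copies of $I$. Hence $R(I)\cap A=I$.

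If $\chi$ is the characteristic function of the support of $a$, then $s_u\chi t_u$ is a left unit and $s_v\chi t_v$ is a right unit for $s_uat_v$. Idempotents of this form act on each summand as multiplication by an element of $A$, so they commute. Their finite joins are local units for $R$. In particular, every ideal of $R$ is stable under multiplication by the $s_e$ and $t_e$.

Let $J$ be an ideal of $R$. Then $I=J\cap A$ is invariant, because $\varphi_e(a)=t_eas_e$. Also, $R(I)\subseteq J$. Suppose that the containment is proper. Then $J$ contains a nonempty finite sum
\[
r=\sum s_ua_{u,v}t_v,
\]
over distinct pairs $\langle u,v\rangle$, with no coefficient in $I$. Pick a pair $\langle u,v\rangle$ of least total length in this sum. Pick also a letter $e$, occurring in no word of the sum, such that $\varphi_e$ is the identity. The product $t_{ue}s_{u'}$ vanishes unless one of the words $ue$, $u'$ is a prefix of the other. For a word $u'$ of the sum, this forces $u'$ to be a prefix of $u$. The same applies to $t_{v'}s_{ve}$. By minimality,
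\[
t_{ue}\,r\,s_{ve}=t_ea_{u,v}s_e=a_{u,v}.
\]
So $a_{u,v}\in I$, a contradiction. Thus $I\mapsto R(I)$ is an isomorphism onto $\Id R$.
\end{proof}

The ideals of $R$ are its submodules over the ring generated by the left and right multiplications. Hence we obtain the following.

\begin{corollary}\label{C:OpMod}
Every lattice of the form $\Id(B,\cF)$ is a submodule lattice.
\end{corollary}

\section{Representing ideal lattices as normal subgroup lattices}\label{S:Groups}

For a unital ring $T$ and an ideal $I$ of $T$, let $\GL(T)$ be the stable general linear group, $\GL(T,I)$ the kernel of the map $\GL(T)\to\GL(T/I)$, and $\El(T,I)$ the relative elementary subgroup. We use the following result \cite[Chapter~V, Theorem~2.1]{Bass}.

\begin{all}{Bass's Theorem}
For each ideal $I$ of $T$, we have $[\GL(T),\GL(T,I)]=\El(T,I)$. For each normal subgroup $N$ of $\GL(T)$, there is an ideal $I$ such that $\El(T,I)\subseteq N\subseteq\GL(T,I)$.
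\end{all}

\begin{theorem}\label{T:RingGrp}
Let $R$ be an algebra with local units over a field $k$. Then $\Id R$ is isomorphic to the normal subgroup lattice of a group.
\end{theorem}

\begin{proof}
The Leavitt algebra $Q$ is the unital $k$-algebra with generators $p_1$, $p_2$, $q_1$, $q_2$ and relations $q_ip_j=\delta_{i,j}$ and $p_1q_1+p_2q_2=1$. It is simple with center $k$; see \cite{AAS}. Let $L$ be the tensor product over $k$ of countably infinitely many copies of $Q$, and put $R'=R\otimes L$. Tensoring a unital algebra with a central simple algebra does not change its ideal lattice. Applying this to the corners $eRe$, we see that $I\mapsto I\otimes L$ is an isomorphism from $\Id R$ onto $\Id R'$.

Fix an idempotent $e\in R$ and put $T=eRe\otimes L$. We claim that $\GL(T,I)=\El(T,I)$ for every ideal $I$ of $T$. Let $g\in\GL(T,I)$ be an $m\times m$ matrix. Its entries involve only finitely many tensor factors of $L$. Take the generators $p_i$, $q_i$ from another factor, so that they commute with these entries. The rectangular matrices
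\[
U=\begin{pmatrix}p_1\mathrm{I}_m&p_2\mathrm{I}_m\end{pmatrix},\qquad
U'=\begin{pmatrix}q_1\mathrm{I}_m\\ q_2\mathrm{I}_m\end{pmatrix}
\]
are mutually inverse, and $U(g\oplus g)U'=g$. Hence the invertible $3m\times3m$ matrix $U\oplus U'$ conjugates $g\oplus g\oplus\mathrm{I}_m$ to $g\oplus\mathrm{I}_{2m}$. By Bass's Theorem, conjugation by $\GL(T)$ is trivial on $\GL(T,I)/\El(T,I)$. The class $\bar g$ of $g$ in this quotient therefore satisfies $\bar g^2=\bar g$. This proves the claim. It follows that the normal subgroups of $\GL(T)$ are exactly the groups $\GL(T,I)$.

Let $G$ be the group of all matrices $1+a$ having an inverse of the same form, where $a$ is an $\omega\times\omega$ matrix over $R'$ with finitely many nonzero entries. It is the directed union of the groups $\GL(eRe\otimes L)$. For $J\in\Id R'$, let $G(J)$ be the normal subgroup of all $1+a\in G$ such that $a$ has its entries in $J$. Elementary matrices show that $J\mapsto G(J)$ is an order-embedding.

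Let $N$ be a normal subgroup of $G$, and let $J$ be the ideal generated by the entries of all $g-1$, for $g\in N$. Then $N\subseteq G(J)$. Conversely, let $h\in G(J)$. For a sufficiently large $e$, the element $h$ belongs to $\GL(T)$, and the entries of $h-1$ lie in the ideal of $T$ generated by the entries of all $g-1$ with $g\in N\cap\GL(T)$. As $N\cap\GL(T)$ has the form $\GL(T,I)$, it contains $h$. Hence $N=G(J)$.
\end{proof}

Theorem A follows from Lemma~\ref{L:Schmidt}, Theorem~\ref{T:OpRing}, Corollary~\ref{C:OpMod}, and Theorem~\ref{T:RingGrp}. The same results also apply to $\ell$-groups.

\begin{corollary}
The $\ell$-ideal lattice of any $\ell$-group is both a normal subgroup lattice and a submodule lattice.
\end{corollary}

\begin{proof}
The underlying lattice of an $\ell$-group is distributive, so its compact congruences form a generalized Boolean lattice $B$. The left and right translations induce a set $\cF$ of automorphisms of $B$. The $\ell$-group congruences are the translation-invariant lattice congruences, so they form a lattice isomorphic to $\Id(B,\cF)$.
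\end{proof}

\section{Semilattices of almost constant families}\label{S:Fam}

Let $V$ be a nonempty finite set. A \emph{$V$-diagram} consists of nontrivial finite Boolean semilattices $S_P$, for $P\subseteq V$, and of a commutative system of $\langle\vee,0,1\rangle$-homomorphisms $S_P\to S_Q$, for $P\subseteq Q$, that send nonzero elements to nonzero elements. We denote all these maps by $\iota$.

Let $\Omega$ be an infinite set. An \emph{assignment} is a partial map $\pi$ from $V$ to $\Omega$. For $F\subseteq\Omega$, we put $\pi_F=\pi\cap(V\times F)$.

\begin{definition}\label{D:Fam}
We denote by $S(\Omega)$ the \jz-semilattice of all families $s$, with $s(\pi)\in S_{\dom\pi}$ for each assignment $\pi$, for which there is a finite $F\subseteq\Omega$ such that
\[
s(\pi)=\iota\bigl(s(\pi_F)\bigr)\quad\text{for all }\pi.
\]
We say that $F$ \emph{supports} $s$.
\end{definition}

The families supported by $F$ form a copy of the finite product $\prod S_{\dom\pi}$, taken over the assignments with range contained in $F$. So $S(\Omega)$ is a directed union of finite Boolean semilattices. In particular, it is distributive. It has a largest element and its cardinality is $|\Omega|$.

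The same definition applies to a system of groups or vector spaces $A_P$, with inclusions as transition maps. We write $A(\Omega)$ for the result. It is again a directed union of finite products of the $A_P$.

For the rest of this section, let $A$ be an algebra with a group reduct, and suppose given an isomorphism $\Conc A\cong S(\Omega)$. Congruences of $A$ are identified with certain normal subgroups, and their joins are then products. For $x\in A$, let $\nm{x}\in S(\Omega)$ correspond to the least congruence identifying $x$ with the neutral element. For an assignment $\pi$ and an atom $p$ of $S_{\dom\pi}$, define congruences of $A$ by
\[
N_\pi=\{x\in A\mid\nm{x}(\pi)=0\},\qquad
N_{\pi,p}=\{x\in A\mid p\nleq\nm{x}(\pi)\}.
\]
Thus $N_\pi=\bigcap_pN_{\pi,p}$.

\begin{lemma}\label{L:Quot}
Evaluation at $\pi$ induces an isomorphism $\Con(A/N_\pi)\cong S_{\dom\pi}$.
\end{lemma}

\begin{proof}
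Evaluation at $\pi$ is a surjective \jz-homomorphism. Suppose that $s(\pi)\leq s'(\pi)$. Choose a finite $F$ that supports $s$ and $s'$ and contains the range of $\pi$. Let $t$ be the family supported by $F$ with value $0$ at $\pi$ and value $1$ at all other assignments into $F$. Then $s\leq s'\vee t$. Hence the ideals of $S(\Omega)$ containing all families that vanish at $\pi$ are exactly the preimages of the ideals of $S_{\dom\pi}$.
\end{proof}

Let $v\in V$ and $\xi\in\Omega$. For an atom $d$ of $S_{\{v\}}$, let $a_d^{v,\xi}\in S(\Omega)$ take the value $\iota(d)$ at $\pi$ if $\pi(v)=\xi$, and the value $1$ at all other assignments. The join of the $a_d^{v,\xi}$ over all atoms $d$ is the largest element of $S(\Omega)$. Hence every $x\in A$ is a product of elements $x_d^{v,\xi}$, one for each $d$, with $\nm{x_d^{v,\xi}}\leq a_d^{v,\xi}$. We fix such a decomposition for all $x$, $v$, and $\xi$.

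\begin{lemma}\label{L:Comp}
Suppose that $\pi(v)=\xi$, and that the atom $p$ of $S_{\dom\pi}$ lies below $\iota(d)$ for exactly one atom $d$ of $S_{\{v\}}$. Then, modulo $N_{\pi,p}$, the element $x_d^{v,\xi}$ is congruent to $x$, while $x_{d'}^{v,\xi}$ is trivial for all $d'\neq d$.
\end{lemma}

\begin{proof}
For $d'\neq d$ we have $\nm{x_{d'}^{v,\xi}}(\pi)\leq\iota(d')$ and $p\nleq\iota(d')$. This gives the second assertion, and the first one follows from it.
\end{proof}

The next lemma combines information from several small assignments in a single quotient of $A$.

\begin{lemma}\label{L:Transfer}
Let $r\in\{1,2\}$, with $|V|>r$ and $|\Omega|\geq\aleph_r$, and let $F_0\subseteq\Omega$ be finite. For each assignment $\pi$ with $|\dom\pi|\leq r$, let $W(\pi)$ be a finite subset of $A$. Then there is an assignment $\tau\colon V\to\Omega\setminus F_0$, defined on all of $V$, such that
\[
w\in N_\pi\iff w\in N_\tau
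\]
whenever $\pi\subseteq\tau$, $|\dom\pi|\leq r$, and $w\in W(\pi)$.
\end{lemma}

\begin{proof}
For each $w\in A$, fix a finite set $F(w)$ supporting $\nm{w}$. For an $r$-element subset $X$ of $\Omega\setminus F_0$, let $\Phi(X)$ be the union of the sets $F(w)\setminus F_0$, where $w\in W(\pi)$ and the range of $\pi$ is contained in $X$. The Free Set Theorem gives a free set $U\subseteq\Omega\setminus F_0$ with $|U|=|V|$. Let $\tau\colon V\to U$ be a bijection.

Let $\pi$ and $w$ be as in the statement, and put $F=F(w)$. If $v\notin\dom\pi$, then the range of $\pi$ is contained in an $r$-element subset of $U\setminus\{\tau(v)\}$. By freeness, $\tau(v)\notin F$. Hence $\tau_F=\pi_F$. So $\nm{w}(\tau)$ and $\nm{w}(\pi)$ are both images of $\nm{w}(\pi_F)$ under transition maps. One of them is zero if and only if the other is.
\end{proof}

When applying this lemma, we take $W(\pi)$ to be empty unless stated otherwise.

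\section{A distributive submodule lattice that is not a normal subgroup lattice}\label{S:ModNotGrp}

Put $V=\{0,1,2\}$. For $P\subseteq V$ with $|P|\leq2$, let $Z_P$ be the set of all maps $P\to\{0,1\}$, with three exceptions. We remove the constant map $0$ from $Z_{\{0,1\}}$, and we remove the constant map $1$ from $Z_{\{0,2\}}$ and from $Z_{\{1,2\}}$. All restriction maps between the sets $Z_P$ are surjective.

Put $S_P=\Pow(Z_P)$ for $|P|\leq2$, with preimages under restriction as transition maps. Put $S_V=\two$, and let every nonzero element map to $1\in S_V$. This is a $V$-diagram. Throughout this section, $S=S(\omega_2)$.

\begin{lemma}\label{L:IsMod}
The lattice $\Id S$ is a submodule lattice.
\end{lemma}

\begin{proof}
Let $M_V$ be a vector space, over any field $k$, with basis $x$, $z_0$, $z_1$, $z_2$. Let $M_P$ be the span of $x$ and the $z_v$ with $v\in P$. For $|P|\leq2$, we identify $M_P$ with $k^{Z_P}$ by sending $x$ to the constant map $1$ and $z_v$ to the map $p\mapsto p(v)$. This is an isomorphism, since the map $1$ and the two coordinate maps are linearly independent on any three points of $\{0,1\}^2$.

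For $m\in M_P$, let $|m|\in S_P$ be its support if $|P|\leq2$. For $P=V$, put $|m|=1$ if $m\neq0$ and $|0|=0$. These maps carry the inclusions among the $M_P$ to the maps $\iota$.

Call an endomorphism $\rho$ of $M_P$ \emph{contractive} if $|\rho m|\leq|m|$ for all $m$. For $|P|\leq2$ these are the multiplications by elements of $k^{Z_P}$, and for $P=V$ they are all endomorphisms. If $|m'|\leq|m|$, then some contractive endomorphism sends $m$ to $m'$.

Every contractive endomorphism $\rho$ of $M_P$ extends to a family of contractive endomorphisms $\rho_Q$ of $M_Q$, for $Q\supseteq P$, compatible with the inclusions. This is trivial for $P=V$. Otherwise, for $|Q|\leq2$, we multiply by the function on $Z_Q$ obtained from that of $\rho$ by composition with restriction. It remains to define $\rho_V$.
\begin{itemize}
\item If $P=\es$, then $\rho$ is a scalar, and we use the same scalar.
\item If $|P|=2$, any linear extension will do.
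\item If $P=\{v\}$ and $V=\{u,v,w\}$, then $M_{\{u,v\}}$ and $M_{\{v,w\}}$ have sum $M_V$ and intersection $M_{\{v\}}$. So $\rho_{\{u,v\}}$ and $\rho_{\{v,w\}}$ have a common extension.
\end{itemize}

Put $M=M(\omega_2)$. For $m\in M$, define $|m|\in S$ by $|m|(\pi)=|m(\pi)|$. Let $R$ be the ring of all linear endomorphisms $\rho$ of $M$ such that $|\rho m|\leq|m|$ for all $m\in M$.

We claim that $|m'|\leq|m|$ implies $m'\in Rm$. Let $F$ support both $m$ and $m'$. For each assignment $\pi$ into $F$, choose a contractive $\rho^\pi$ sending $m(\pi)$ to $m'(\pi)$, and extend it as above. For $n\in M$ and an arbitrary assignment $\pi$, put
\[
(\rho n)(\pi)=(\rho^{\pi_F})_{\dom\pi}\bigl(n(\pi)\bigr).
\]
By compatibility, any finite set that contains $F$ and supports $n$ also supports $\rho n$. Hence $\rho\in R$, and $\rho m=m'$. This proves the claim.

Working coordinatewise in a finite product, we see that every element of $S$ has the form $|m|$. In the same way, $|m|\leq s\vee s'$ implies $m=n+n'$ with $|n|\leq s$ and $|n'|\leq s'$. Together with the claim, this shows that $\{|m|\mid m\in N\}$ is an ideal of $S$ for each $R$-submodule $N$, and that this ideal determines $N$. Therefore $I\mapsto\{m\in M\mid|m|\in I\}$ is an isomorphism from $\Id S$ onto $\Sub M$.
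\end{proof}

\begin{lemma}\label{L:Abel}
If $G$ is a group with $\NSub G\cong\Id S$, then $G$ has a quotient of prime order.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:Quot}, the group $G/N_\es$ is simple. Suppose that it is not Abelian. Then it has trivial center, so there are $f,g,h\in G$ with $[f,[g,h]]\notin N_\es$. Let $F_0$ support $\nm{[f,[g,h]]}$.

Let $\pi$ be an assignment. For $v\in\dom\pi$, abbreviate by $g_v$ the component $g_1^{v,\pi(v)}$, where the lower index $1$ stands for the atom $\{v\mapsto1\}$ of $S_{\{v\}}$. Define $f_v$ and $h_v$ in the same way. Let $|\dom\pi|\leq2$ and $p\in Z_{\dom\pi}$. By Lemma~\ref{L:Comp}, modulo $N_{\pi,p}$ the triple $\langle f_v,g_v,h_v\rangle$ is congruent to $\langle f,g,h\rangle$ if $p(v)=1$, and is trivial if $p(v)=0$.

If $\dom\pi=\{0,1\}$, checking the three points of $Z_{\{0,1\}}$ gives
\begin{equation}\label{Eq:G1}
[g,h]^{-1}[g_0,h_0][g_1,h_1][g_0,h_1]^{-1}\in N_\pi.
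\end{equation}
If $\dom\pi=\{i,2\}$ with $i<2$, then no point has $p(i)=p(2)=1$, so
\begin{equation}\label{Eq:G2}
[f_2,g_i]\in N_\pi\quad\text{and}\quad[f_2,h_i]\in N_\pi.
\end{equation}
If $\dom\pi=\{2\}$ and $\pi(2)\notin F_0$, then $\nm{[f,[g,h]]}(\pi)=1$. Considering the point with $p(2)=1$, we get
\begin{equation}\label{Eq:G3}
[f_2,[g,h]]\notin N_\pi.
\end{equation}
Let $W(\pi)$ consist of the elements displayed for $\pi$, and apply Lemma~\ref{L:Transfer} with $r=2$. We obtain $\tau$ such that \eqref{Eq:G1}--\eqref{Eq:G3} all hold with $\pi=\tau$. In $G/N_\tau$, the element $f_2$ commutes with $g_0$, $h_0$, $g_1$, $h_1$ by \eqref{Eq:G2}. Hence it commutes with $[g,h]$ by \eqref{Eq:G1}. This contradicts \eqref{Eq:G3}.
\end{proof}

\begin{theorem}\label{T:D1}
The lattice $D_1=(\Id S)^{\omega_1}$ is distributive and algebraic, with $\aleph_2$ compact elements. It is a submodule lattice, and it is not a normal subgroup lattice.
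\end{theorem}

\begin{proof}
The compact elements of $D_1$ correspond to the finitely supported elements of $S^{\omega_1}$, and there are $\aleph_2$ of them. If $\Id S$ is the submodule lattice of the $R$-module $M$, then $D_1$ is that of the $R^{\omega_1}$-module $M^{(\omega_1)}$.

Suppose that $D_1\cong\NSub G$. Then $G$ is the restricted direct product of normal subgroups $G_\nu$, for $\nu<\omega_1$. Normal subgroups of a direct factor are normal in $G$, so $\NSub G_\nu\cong\Id S$. By Lemma~\ref{L:Abel}, two of the $G_\nu$ have quotients of the same prime order $p$. So $G$ maps onto $(\mathbb{Z}/p\mathbb{Z})^2$, whose subgroup lattice is not distributive. This is a contradiction.
\end{proof}

\section{A distributive normal subgroup lattice that is not a submodule lattice}\label{S:GrpNotMod}

The obstruction for modules will be that a rectangular array has the same sum by rows as by columns. Greechie \cite{Gree} used such counting to exclude states on orthomodular lattices, and Navara \cite{Nava} excluded group-valued measures. The main task here is to show that groups escape this obstruction.

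Let $K$ be the complete bipartite graph with parts $K'$ and $K''$, where $|K'|=4$ and $|K''|=5$. Denote its edge set by $E$, and the set of edges at a vertex $c$ by $E(c)$. Two edges are \emph{adjacent} if they are distinct and share a vertex.

Let $H$ be the alternating group on five letters. Take a copy $H_e=\{h_e\mid h\in H\}$ of $H$ for each $e\in E$. Let $\Gamma$ be the \emph{graph product} of the $H_e$, that is, their free product modulo the relations $[H_e,H_{e'}]=1$ for adjacent $e$, $e'$. For a vertex $c$, put
\[
\Delta_c(h)=\prod_{e\in E(c)}h_e,\qquad\Delta_c=\{\Delta_c(h)\mid h\in H\}.
\]

We use Green's normal form theorem \cite{Green}. A product of nontrivial elements of the groups $H_e$ is \emph{reduced} if no sequence of interchanges of neighboring factors belonging to adjacent edges brings two factors from the same $H_e$ together. Every element of $\Gamma$ has a reduced expression, and this expression is unique up to such interchanges. In particular, the product $\prod_{e\in E(c)}H_e$ embeds into $\Gamma$.

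\begin{lemma}\label{L:Free}
The subgroups $\Delta_c$ generate their free product in $\Gamma$.
\end{lemma}

\begin{proof}
For $g\in\Gamma$, let $\last(g)$ be the set of edges $e$ such that some reduced expression of $g$ ends with a factor from $H_e$. The normal form theorem gives the following, for $h\in H\setminus\{1\}$.
\begin{itemize}
\item[(a)] The edges in $\last(g)$ are pairwise adjacent.
\item[(b)] The set $\last(gh_e)$ contains all edges of $\last(g)$ adjacent to $e$.
\item[(c)] If $e\notin\last(g)$, then $\last(gh_e)$ consists exactly of $e$ and those edges.
\end{itemize}
As $K$ has no triangles, (a) implies that $\last(g)\subseteq E(c)$ as soon as $\last(g)$ contains two edges at $c$.

Say that $g$ \emph{ends at} $c$ if $\last(g)$ contains at least three edges at $c$. Such a $g$ is nontrivial. For $h\neq1$, the element $\Delta_c(h)$ ends at $c$. So it suffices to prove that if $g$ ends at $c'\neq c$ and $h\neq1$, then $g\Delta_c(h)$ ends at $c$.

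If there is an edge $e_0$ joining $c$ and $c'$, put $g'=gh_{e_0}$. Otherwise put $g'=g$. By (b), $\last(g')$ contains two edges at $c'$, so $\last(g')\subseteq E(c')$. At least three edges at $c$ are different from $e_0$, and none of them belongs to $\last(g')$. Multiply $g'$ by the corresponding factors $h_e$, one at a time. By (c), all these edges belong to $\last(g\Delta_c(h))$.
\end{proof}

Let $H$ act on $\Gamma$ by conjugation on each $H_e$, and form $\widetilde\Gamma=\Gamma\rtimes H$. For each vertex $c$, we have an isomorphism
\[
\Bigl(\prod_{e\in E(c)}H_e\Bigr)\rtimes H\longrightarrow H^{E(c)\cup\{*\}},\qquad
\langle g_e\rangle_e\cdot h\longmapsto\bigl\langle\langle g_eh\rangle_e,\,h\bigr\rangle.
\]
Under this isomorphism:
\begin{itemize}
\item $H$ becomes the diagonal;
\item $H_eH$ becomes the group of tuples that are constant off the coordinate $e$;
\item $\Delta_cH$ becomes the group of tuples that are constant on $E(c)$.
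\end{itemize}
In particular, both $H_eH$ and $\Delta_cH$ are copies of $H\times H$ with diagonal $H$. In $H_eH$, we label by $1$ the coordinate at $e$ and by $0$ the other one. In $\Delta_cH$, we label by $1$ the coordinate given by $E(c)$ and by $0$ the one given by $*$.

By Lemma~\ref{L:Free}, the subgroup $\Delta$ of $\widetilde\Gamma$ generated by all $\Delta_cH$ is the semidirect product of the free product of the $\Delta_c$ with $H$. That is, $\Delta$ is the free product of the groups $\Delta_cH$ amalgamated over $H$. Interchanging the two coordinates of $\Delta_cH$ fixes $H$ pointwise. Hence these interchanges extend to an automorphism $\theta$ of $\Delta$.

Take two copies $\widetilde\Gamma^0$, $\widetilde\Gamma^1$ of $\widetilde\Gamma$, and form their amalgamated free product, in which $g\in\Delta\subseteq\widetilde\Gamma^0$ is identified with $\theta(g)\in\widetilde\Gamma^1$. Every group embeds into a simple group, so we may fix a simple group $T$ containing this amalgam. The two copies of $H$ coincide in $T$.

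Let $V$ consist of three kinds of elements, each with an associated subgroup of $T$. Here $e$ is an edge, $c$ is a vertex, and $\eps\in\{0,1\}$.
\begin{itemize}
\item To $\langle e,\eps\rangle$ we associate the copy of $H_eH$ in $\widetilde\Gamma^\eps$.
\item To $c$ we associate the copy of $\Delta_cH$ in $\widetilde\Gamma^0$, with its labels.
\item To $\langle c,\eps\rangle$ we associate the copy of $H^{E(c)\cup\{*\}}$ in $\widetilde\Gamma^\eps$.
\end{itemize}
Denote by $G_{\{v\}}$ the group associated with $v$. Say that $v$ is \emph{incident} to $u=\langle c,\eps\rangle$ if either $v=c$, or $v=\langle e,\eps\rangle$ with $e\in E(c)$. In that case $G_{\{v\}}\subseteq G_{\{u\}}$, and we put $G_{\{u,v\}}=G_{\{u\}}$. Put $G_\es=H$, and put $G_P=T$ for all remaining $P\subseteq V$.

Each $G_P$ is a finite product of non-Abelian simple groups. So $S_P=\NSub G_P$ is finite and Boolean, and its atoms are the coordinates of $G_P$. With normal closure as transition maps, the $S_P$ form a $V$-diagram. The maps from $S_{\{v\}}$ to $S_{\{u,v\}}=\Pow(E(c)\cup\{*\})$, for $v$ incident to $u=\langle c,\eps\rangle$, are as follows:
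\begin{equation}\label{Eq:Inc}
\begin{aligned}
v=\langle e,\eps\rangle&:&\iota(1)&=\{e\},&\iota(0)&=(E(c)\setminus\{e\})\cup\{*\};\\
v=c&:&\iota(1-\eps)&=E(c),&\iota(\eps)&=\{*\}.
\end{aligned}
\end{equation}
Here $0$ and $1$ are the labels of the two atoms of $S_{\{v\}}$.

\begin{theorem}\label{T:D2}
The lattice $D_2=\Id S(\omega_2)$ is distributive and algebraic, with $\aleph_2$ compact elements. It is a normal subgroup lattice, and it is not the congruence lattice of any algebra with an Abelian group reduct.
\end{theorem}

\begin{proof}
The group $G(\omega_2)$ is the directed union of finite products of the $G_P$. The normal subgroup lattices of these products are the corresponding products of the $S_P$. The semilattice of compact congruences preserves directed unions, so $\NSub G(\omega_2)\cong D_2$.

Suppose that $\Conc A\cong S(\omega_2)$, where $A$ has an Abelian group reduct, written additively. Pick $x\in A\setminus N_\es$, and put $W(\es)=\{x\}$. For an assignment $\pi$ and $v\in\dom\pi$, abbreviate $x_d^{v,\pi(v)}$ by $x_d^v$.

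Let $\dom\pi=\{u,v\}$, with $v$ incident to $u=\langle c,\eps\rangle$. We apply Lemma~\ref{L:Comp} at each atom of $S_{\{u,v\}}$, using \eqref{Eq:Inc}. It shows that $N_\pi$ contains
\begin{equation}\label{Eq:Lin}
x_1^v-x_e^u\quad\text{if }v=\langle e,\eps\rangle,\qquad
x_{1-\eps}^v-\sum_{e\in E(c)}x_e^u\quad\text{if }v=c.
\end{equation}
Let $W(\pi)$ consist of this element. Lemma~\ref{L:Transfer}, with $r=2$, gives $\tau$ such that $x\notin N_\tau$, while all the elements \eqref{Eq:Lin} belong to $N_\tau$. Each edge has one end in $K'$ and one in $K''$. Hence, modulo $N_\tau$,
\[
\sum_{c\in K'}x^c_{1-\eps}\equiv\sum_{e\in E}x_1^{\langle e,\eps\rangle}
\equiv\sum_{c\in K''}x^c_{1-\eps}\qquad\text{for }\eps\in\{0,1\}.
\]
Add these two congruences and use $x^c_0+x^c_1=x$. We get $4x\equiv5x$, so $x\in N_\tau$. This is a contradiction.
\end{proof}

Theorems \ref{T:D1} and \ref{T:D2} prove Theorem B. By Theorem~A, neither example satisfies Schmidt's Condition. Combining them gives the following.

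\begin{corollary}\label{C:Neither}
The lattice $D_1\times D_2$ is the congruence lattice of an algebra in a congruence-permutable variety. It is neither a normal subgroup lattice nor a submodule lattice.
\end{corollary}

\begin{proof}
Let $D_1\cong\Sub M$ and $D_2\cong\NSub G$. Expand the group $M\times G$ by the scalar multiplications on the first coordinate and by the two coordinate projections, viewed as unary operations. The resulting algebra has a group reduct, and its congruence lattice is $D_1\times D_2$.

A group with normal subgroup lattice $D_1\times D_2$ would have a direct factor with normal subgroup lattice $D_1$. A module with submodule lattice $D_1\times D_2$ would have a summand with submodule lattice $D_2$. Both are impossible.
\end{proof}

\section{Failure of the representation by $\ell$-groups with $\aleph_1$ compact elements}\label{S:lGrp}

Put $V=\{1,2,3\}$ and
\[
S_\es=\Pow(\{0,1,2,3\}),\qquad
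S_{\{i\}}=\Pow(\{0,1,2,3\}\setminus\{i\}),\qquad
S_P=\two\quad\text{for }|P|\geq2.
\]
The map $S_\es\to S_{\{i\}}$ takes direct images under the function that sends $i$ to $0$ and fixes the other three points. The maps into $\two$ send all nonzero elements to $1$. This is a $V$-diagram, so $S(\omega_1)$ is a distributive \jz-semilattice of cardinality $\aleph_1$.

We use Holland's Theorem \cite{Holl}: every $\ell$-group embeds into the $\ell$-group of all automorphisms of some chain, ordered pointwise. We let automorphisms act on the right, and we write $|t|=t\vee t^{-1}$. The following result proves Theorem C.

\begin{theorem}
There is no $\ell$-group whose $\ell$-ideal lattice is isomorphic to $\Id S(\omega_1)$.
\end{theorem}

\begin{proof}
Suppose that $G$ is such an $\ell$-group. Finitely generated $\ell$-ideals are principal. So for each $j\in\{0,1,2,3\}$ there is $g_j\geq1$ in $G$ such that $\nm{g_j}$ is the family $\pi\mapsto\iota(\{j\})$. We have
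\begin{equation}\label{Eq:L0}
g_0\notin N_\es,\qquad g_0\wedge g_i\in N_\es\quad\text{for all }i\in V.
\end{equation}

Let $\dom\pi=\{i\}$. By Lemma~\ref{L:Quot}, the $\ell$-group $G/N_\pi$ is the direct product of three simple $\ell$-groups. The images of $g_0$ and $g_i$ generate the same factor, while the image of $g_j$ lies in another factor for each $j\in V\setminus\{i\}$. Thus, modulo $N_\pi$, the element $g_0$ lies below a product of conjugates of $g_i$, and the conjugating elements may be taken in the factor containing $g_i$. So there are $t_1,\dots,t_n\in G$, depending on $\pi$, such that modulo $N_\pi$,
\begin{equation}\label{Eq:L1}
g_0\leq\prod_{m=1}^nt_m^{-1}g_it_m,\qquad
|t_m|\wedge g_j=1\quad(1\leq m\leq n,\ j\in V\setminus\{i\}).
\end{equation}
Since $a\leq b$ is equivalent to $(ab^{-1})\vee1=1$, these conditions say that finitely many elements belong to $N_\pi$. Let $W(\pi)$ be the set of these elements, and let $W(\es)$ consist of the elements in \eqref{Eq:L0}.

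Apply Lemma~\ref{L:Transfer} with $r=1$, and work in $G/N_\tau$. In this $\ell$-group, $g_0\neq1$ and $g_0\wedge g_i=1$ for all $i\in V$. Moreover, for each $i\in V$, some elements $t_m$ satisfy \eqref{Eq:L1}. Represent $G/N_\tau$ on a chain, and pick a point $\alpha$ with $\alpha g_0>\alpha$.

Fix $i\in V$. By \eqref{Eq:L1}, some conjugate $t^{-1}g_it$, with $t$ among the $t_m$, moves $\alpha$. Hence $g_i$ moves the point $\alpha_i=\alpha t^{-1}$. As $g_0\wedge g_i=1$, the element $g_i$ fixes $\alpha$, so $\alpha_i\neq\alpha$. Since $t$ is an order-automorphism with $\alpha_it=\alpha\neq\alpha_i$, it has no fixed point in the closed interval with ends $\alpha_i$ and $\alpha$. So $|t|$ moves every point of that interval. By \eqref{Eq:L1}, the interval is therefore fixed pointwise by $g_j$, for each $j\in V\setminus\{i\}$.

Two of the points $\alpha_1$, $\alpha_2$, $\alpha_3$ lie on the same side of $\alpha$. So there are distinct $i,j\in V$ such that $\alpha_j$ belongs to the closed interval with ends $\alpha_i$ and $\alpha$. Then $g_j$ both moves and fixes $\alpha_j$, a contradiction.
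\end{proof}

\section{Open problems}

By Sections \ref{S:Rings} and \ref{S:Groups}, ideal lattices of algebras with local units over fields belong to both of the classes separated by Theorem~B. We do not know whether they account for all distributive lattices common to the two classes.

\begin{problem}
Let a distributive lattice be both a normal subgroup lattice and a submodule lattice. Must it be the ideal lattice of a ring?
\end{problem}

The groups of \cite{RTW} are locally finite, while those in Theorem~A contain elements of infinite order.

\begin{problem}
If $S$ satisfies Schmidt's Condition, is $\Id S$ the normal subgroup lattice of a locally finite group?
\end{problem}

\end{document}
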